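\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Closed submanifolds of least entropy in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entropy of a submanifold is the supremum of the Gaussian areas of its translates and dilates. Colding and Minicozzi conjectured that in every codimension the round sphere has the least entropy among closed submanifolds. We do not settle this conjecture. We show that in every dimension and codimension the infimum of the entropy over closed $n$-cycles is the entropy of a compact $F$-stable self-shrinker of dimension at most $n$, smooth away from a set of codimension three. For surfaces this gives a complete existence theorem: the infimum is attained by a smooth embedded surface, and it does not depend on the ambient dimension once that is at least six. The conjecture for all closed surfaces is therefore equivalent to its special case for closed $F$-stable shrinkers of non-positive Euler characteristic in $\R^6$. We also show that a closed $F$-stable shrinker lying in an explicit ball, larger than the one bounded by the shrinking sphere, is round.
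\end{abstract}

\section{Introduction}

Long before the Willmore conjecture was proved in $\R^3$, L. Simon \cite{Si93} showed that a torus of least Willmore energy exists in every codimension. This paper treats the corresponding question for mean curvature flow:

\medskip
\noindent\emph{Is the infimum of the entropy over closed submanifolds of $\R^N$ attained, and what can a minimizer look like?}
\medskip

Let us fix the terms. For an $n$-dimensional submanifold or rectifiable varifold $M$ in $\R^N$, and for $x_0\in\R^N$ and $t_0>0$, put
\begin{equation}
F_{x_0,t_0}(M)=\int_M\rho_{x_0,t_0},\qquad
\rho_{x_0,t_0}(x)=(4\pi t_0)^{-n/2}e^{-|x-x_0|^2/4t_0}.
\end{equation}
The \emph{Gaussian area} is $F=F_{0,1}$, and its critical points are the \emph{self-shrinkers}. The \emph{entropy} of Colding--Minicozzi \cite{CM12} is
\begin{equation}
\la(M)=\sup_{x_0,t_0}F_{x_0,t_0}(M).
\end{equation}
Planes have entropy $1$. For round spheres, Stone's computation \cite{St} gives
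\begin{equation}\label{stone}
\la(\Sp^1)>\tfrac32>\la(\Sp^2)=\tfrac4e>\la(\Sp^3)>\cdots .
\end{equation}
Translations and dilations lower the Gaussian area of a compact shrinker. If they account for all of its instability, the shrinker is called \emph{$F$-stable} (Definition \ref{def:stable}).

Colding--Ilmanen--Minicozzi--White \cite{CIMW} proved that the round sphere has the least entropy among closed self-shrinking hypersurfaces. Bernstein--Wang \cite{BW} extended this to all closed hypersurfaces for $n\le6$, and Zhu \cite{Zhu} did so for all $n$. Ketover--Zhou \cite{KZ} gave a min-max proof for two-spheres in $\R^3$. In higher codimension Colding and Minicozzi conjectured both the statement for shrinkers and the following stronger one.

\begin{conjecture}[\cite{CM20}]\label{conj}
Every closed $n$-dimensional submanifold $M\subset\R^N$ has $\la(M)\ge\la(\Sp^n)$.
\end{conjecture}

Even the existence of a minimizer is not evident. The functional is invariant under a non-compact group, and suitable translates and dilates of any smooth minimizing sequence converge to a plane. It is natural to minimize in the class $\Z_n(\R^N)$ of non-zero, compactly supported, rectifiable $n$-cycles mod $2$. This class contains all closed embedded submanifolds, orientable or not. (A closed immersed submanifold that is not embedded has entropy at least $2$.) We identify a cycle with its mass measure and set
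\begin{equation}
\La(n,N)=\inf\{\la(M):M\in\Z_n(\R^N)\}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $N>n\ge2$. There are an integer $k$ with $2\le k\le n$ and a compact $k$-dimensional self-shrinker $\Si\subset\R^{N-n+k}$ such that:
\begin{enumerate}
\item $\la(\Si)=\La(n,N)=\La(k,N-n+k)$;
\item $\Si$ is smooth and of multiplicity one outside a closed set of dimension at most $k-3$, and this set is empty if $k=2$;
\item $\Si$ is $F$-stable.
\end{enumerate}
\end{theorem}

For surfaces we can say more.

\begin{theorem}\label{surfaces}
For every $N\ge3$, the infimum of the entropy over closed surfaces in $\R^N$ equals $\La(2,N)$. It is attained by a smooth, closed, connected, embedded, $F$-stable self-shrinker. Moreover $\La(2,N)=\La(2,6)$ for all $N\ge6$.

If some closed surface in some $\R^N$ has entropy less than $4/e$, then so does a shrinker $\Si\subset\R^6$ of this kind with
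\[
\chi(\Si)\le0,\qquad \max_\Si|x|^2>\tfrac{24}5,
\]
whose drift Laplacian has first non-zero eigenvalue $\frac12$.
\end{theorem}

The bound on $|x|$ comes from a restriction on $F$-stable shrinkers that holds in all dimensions. Andrews--Li--Wei \cite{ALW} showed that the round sphere is the only closed $F$-stable shrinker that is a minimal submanifold of a sphere. These are the closed shrinkers with $|x|^2\le2n$, and we enlarge the ball by a definite amount.

\begin{theorem}\label{radius}
Let $\Si^n\subset\R^N$, $n\ge2$, be a smooth, closed, connected, $F$-stable self-shrinker. If $|x|^2\le2n+\frac45$ on $\Si$, then $\Si$ is a round sphere.
\end{theorem}

\begin{remark}
These results fall short of Conjecture \ref{conj}. They reduce it to a statement about compact $F$-stable shrinkers, which we do not classify. For $n\ge3$ we also do not exclude the case $k<n$ in Theorem \ref{main}. By \eqref{stone}, that case can occur only if the inequality $\La(k,\cdot)\ge\la(\Sp^k)$ already fails in the lower dimension $k$.
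\end{remark}

\begin{remark}
S. Wang \cite{Wa} recently proved that a closed embedded shrinker diffeomorphic to $\Sp^2$ has entropy at least $4/e$ in any codimension. He also showed that a closed shrinking surface with entropy at most $4/e$ lies in a six-dimensional subspace. These results concern shrinkers only. By Theorem \ref{surfaces}, an extension of the first to the remaining topological types would prove Conjecture \ref{conj} for all closed surfaces, and $F$-stability may be assumed in proving it.
\end{remark}

Here is an outline of the proof of Theorem \ref{main}. The plan is the one Bernstein--Wang \cite{BW} devised for hypersurfaces. One flows a closed submanifold until it disappears and looks at the last singularity. One then minimizes the entropy among such singularities and perturbs the minimizer. Their notion of a \emph{collapsed} singularity, and the flow they use, rely on the two sides of a hypersurface. We replace that notion by a condition on Gaussian densities that makes sense in any codimension and passes to limits. If a shrinker satisfying this condition is non-compact, it gives rise to another one of lower dimension, so a minimizer of least dimension is compact. Finally, an unstable direction other than the translations and dilations would let us push down the maximum of $F$ over the family of all translates and dilates. This would produce a cycle of smaller entropy.

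Section \ref{sec:terminal} introduces the shrinkers over which we minimize and states their three basic properties. Part \ref{part1} (Sections \ref{sec:family}--\ref{sec:radius}) deduces the theorems above from these properties. Part \ref{part2} (Sections \ref{sec:prelim} and \ref{sec:flow}) proves the properties. The appendix contains the variation formulas for $F_{x_0,t_0}$.

\section{Terminal shrinkers}\label{sec:terminal}

From now on, a \emph{shrinker} is a non-zero integral varifold of finite entropy that is stationary for $F$. Its generalized mean curvature is $-x^\perp/2$, and $\la(\Si)=F(\Si)\ge1$ by Lemma \ref{lem:variation}. For $y\in\R^N$ let
\begin{equation}
\Theta_\Si(y)=\lim_{s\to\infty}F_{sy,1}(\Si).
\end{equation}
The limit exists by the same lemma. It is the Gaussian density of the flow $t\mapsto\sqrt{-t}\,\Si$ at the spacetime point $(y,0)$.

\begin{definition}
A shrinker $\Si$ is \emph{terminal} if $\Theta_\Si(y)\ne1$ for every $y\in\R^N$.
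\end{definition}

\noindent\textbf{Example 1:} For the shrinking sphere, $\Theta(0)=\la(\Sp^n)$ and $\Theta(y)=0$ for $y\ne0$. So the sphere is terminal.

\medskip
\noindent\textbf{Example 2:} A plane of multiplicity one is not terminal. Neither is a shrinker with an end smoothly asymptotic to a cone with multiplicity one, since $\Theta=1$ at the regular points of that cone. In both cases a piece of the flow is still smooth at time $0$.

\medskip
The following theorem is proved in Part \ref{part2}.

\begin{theorem}\label{thm:terminal}
Let $N>n\ge1$.
\begin{enumerate}
\item[(i)] If $M\in\Z_n(\R^N)$ and $\la(M)<\infty$, there is a terminal $n$-dimensional shrinker $\Si\subset\R^N$ with $\la(\Si)\le\la(M)$.
\item[(ii)] Among the terminal $n$-dimensional shrinkers in $\R^N$ there is one of least entropy.
\item[(iii)] If $n\ge2$ and $\Si^n\subset\R^N$ is terminal with unbounded support, there is a terminal $(n-1)$-dimensional shrinker $\Si'\subset\R^{N-1}$ with $\la(\Si')\le\la(\Si)$.
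\end{enumerate}
\end{theorem}

\part{The minimizer}\label{part1}

\section{The family of translates and dilates}\label{sec:family}

In this section $\Si$ is a compactly supported $n$-dimensional shrinker, possibly singular. Given $X\in C_c^\infty(\R^N,\R^N)$, put
\begin{equation}
\Phi_s=\mathrm{id}+sX,\qquad \Si_s=(\Phi_s)_\#\Si,\qquad G(s,x_0,t_0)=F_{x_0,t_0}(\Si_s).
\end{equation}
By the area formula, $G$ is smooth for small $|s|$. The point $(0,0,1)$ is a critical point of $G$.

\begin{definition}\label{def:stable}
$\Si$ is \emph{$F$-stable} if for every $X$ there is $(y,b)\in\R^N\times\R$ such that
\[
\frac{d^2}{ds^2}\Big|_{s=0}G(s,sy,1+sb)\ge0.
\]
\end{definition}

For smooth $\Si$ this is the definition of \cite{CM12,ALW}. Since we use ambient vector fields, no hypothesis on the singular set is needed.

\begin{lemma}\label{lem:strict}
The function $(x_0,t_0)\mapsto F_{x_0,t_0}(\Si)$ has negative definite Hessian at $(0,1)$. For each $\ep\in(0,1)$, its supremum outside the open ball $U_\ep\subset\R^N\times\R$ of radius $\ep$ about $(0,1)$ is less than $F(\Si)$.
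\end{lemma}

\begin{proof}
We first claim that if $Z=ax+y$ is tangent to $\Si$ almost everywhere, then $a=0$ and $y=0$. The mean curvature is normal, so the first variation formula gives
\[
\int_\Si\big(na\varphi+\langle D\varphi,Z\rangle\big)=0
\]
for every smooth $\varphi$. Taking $\varphi=1$ gives $a=0$. Taking $\varphi=\langle x,y\rangle$ then gives $y=0$.

The claim and \eqref{hess} show that the Hessian is negative definite. Now fix $(x_0,t_0)\ne(0,1)$. By the claim and \eqref{mono}, the function is strictly decreasing along the path
\[
s\mapsto\big(sx_0,\,1+(t_0-1)s^2\big),\qquad 0\le s\le1.
\]
So $(0,1)$ is a strict global maximum. If $(x_0,t_0)\notin U_\ep$, the path meets the compact set $\partial U_\ep$. The supremum outside $U_\ep$ is therefore the maximum over $\partial U_\ep$, which is less than $F(\Si)$.
\end{proof}

The next statement is due to Colding--Minicozzi \cite{CM12} for smooth hypersurfaces. See \cite{ALW} for smooth shrinkers of higher codimension and \cite{BW,Zhu} for singular hypersurfaces.

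\begin{proposition}\label{prop:perturb}
If $\Si$ is not $F$-stable, there is a diffeomorphism $\Phi$ of $\R^N$ with $\la(\Phi_\#\Si)<\la(\Si)$.
\end{proposition}

\begin{proof}
Choose $X$ for which Definition \ref{def:stable} fails. The Hessian of $G$ at $(0,0,1)$ is then negative on all vectors $(1,y,b)$. By Lemma \ref{lem:strict} it is also negative on all non-zero vectors $(0,y,b)$, so it is negative definite. Hence there is $\ep\in(0,1)$ such that
\begin{equation}\label{inside}
\max_{(x_0,t_0)\in\overline{U_\ep}}F_{x_0,t_0}(\Si_s)<F(\Si)\qquad\text{for }0<|s|<\ep.
\end{equation}

It remains to treat the parameters outside $U_\ep$. The maps $\Phi_s$ and $\Phi_s^{-1}$ are $L$-Lipschitz, where $L=L(s)\to1$ as $s\to0$. So the Jacobian of $\Phi_s$ on any $n$-plane is at most $L^n$, and
\[
|\Phi_s(x)-x_0|\ge L^{-1}|x-\Phi_s^{-1}(x_0)|.
\]
It follows that
\begin{equation}\label{lip}
F_{x_0,t_0}(\Si_s)\le L^{2n}F_{\Phi_s^{-1}(x_0),\,L^2t_0}(\Si)\qquad\text{for all }(x_0,t_0).
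\end{equation}
For small $s$, the point $(\Phi_s^{-1}(x_0),L^2t_0)$ lies outside $U_{\ep/2}$ whenever $(x_0,t_0)$ lies outside $U_\ep$. By Lemma \ref{lem:strict}, the right side of \eqref{lip} is then at most $L^{2n}(F(\Si)-\delta)$, with $\delta>0$ independent of $s$. Together with \eqref{inside}, this gives $\la(\Si_s)<F(\Si)$ for small $s\ne0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

We need two more lemmas. The first is the standard regularity below density $\frac32$.

\begin{lemma}\label{lem:reg}
Let $\Si$ be a $k$-dimensional shrinker with $\la(\Si)<\frac32$. Then $\Si$ is smooth and of multiplicity one outside a closed set of dimension at most $k-3$, which is empty for $k\le2$. If $k=1$, then $\Si$ is a line. If $\Si$ has compact support, it belongs to $\Z_k(\R^N)$.
\end{lemma}

\begin{proof}
Every tangent cone of $\Si$ is a stationary integral cone with density less than $\frac32$ at all points. A one-dimensional cone of this kind is a line of multiplicity one. By Allard's theorem, a two-dimensional one is then smooth away from the origin. Its link is a union of great circles of total length less than $3\pi$, so the cone is a plane of multiplicity one. Federer's dimension reduction and Allard's theorem \cite{Si83} now give the first assertion.

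If $k=1$, then $\Si$ is a smooth embedded curve. It is connected, because each component is a shrinker and contributes at least $1$ to $F$. It is planar, by uniqueness for the shrinker ODE. So it is a line or a round circle \cite{AL,CM12}, and \eqref{stone} excludes the circle.

Finally, suppose that $\Si$ has compact support. Cover the singular set by finitely many balls of radii $r_j<1$ with $\sum r_j^{k-1}<\ep$. The entropy bound gives $\|\Si\|(B_r)\le Cr^k$ for all balls. By slicing, we may enlarge each ball by a factor of at most $2$ so that the part of $\Si$ outside their union has boundary of mass at most $C\ep$. The part inside has mass at most $C\ep$ as well. The mod $2$ boundary of $\Si$ thus has flat norm at most $C\ep$ for every $\ep>0$, and so it vanishes.
\end{proof}

The second lemma compares different dimensions.

\begin{lemma}\label{lem:spin}
For $N>n\ge2$ we have $\La(n,N)\le\La(n-1,N-1)$.
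\end{lemma}

\begin{proof}
Take $M\in\Z_{n-1}(\R^{N-1})$ with finite entropy, and write points of $\R^{N-1}$ as $(x_1,x')$. For large $R$ define
\[
M_R=\big\{\big((R+x_1)\cos\theta,\,(R+x_1)\sin\theta,\,x'\big):(x_1,x')\in M,\ \theta\in[0,2\pi)\big\}\in\Z_n(\R^N).
\]
We show that $\limsup_{R\to\infty}\la(M_R)\le\la(M)$.

A ball of radius $r$ meets $M_R$ within a range of angles of length at most $Cr/R$. Hence
\begin{equation}\label{growth}
\mH^n(M_R\cap B_r(p))\le C\min\{r^n,r\}
\end{equation}
for all $p$ and $r$, with $C$ independent of $R$. Fix $\ep>0$. The second bound in \eqref{growth} gives $F_{p,t}(M_R)\le Ct^{(1-n)/2}$, which is less than $\ep$ for $t\ge T(\ep)$. By the first bound, the part of $M_R$ outside $B_{K\sqrt t}(p)$ contributes less than $\ep$ to $F_{p,t}$, for some $K=K(\ep)$.

Now let $t\le T(\ep)$, and suppose that $B_{K\sqrt t}(p)$ meets $M_R$. This ball has bounded radius. Cylindrical coordinates map it into $\R^{N-1}\times\R$ and carry $M_R$ into $M\times\R$, with bi-Lipschitz constant $1+o(1)$ as $R\to\infty$, uniformly in $p$. As in \eqref{lip}, its contribution is at most
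\[
(1+o(1))\,\la(M\times\R)=(1+o(1))\,\la(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c=N-n$. For $1\le j\le n$, let $m_j$ be the least entropy of a terminal $j$-dimensional shrinker in $\R^{j+c}$. It is attained by Theorem \ref{thm:terminal}(ii). Put $m=\min_jm_j$, let $k$ be the smallest index with $m_k=m$, and let $\Si$ attain $m_k$.

By Example 1 and \eqref{stone}, $m\le\la(\Sp^n)<\frac32$, so Lemma \ref{lem:reg} applies to $\Si$. A line is not terminal, so $k\ge2$, and assertion 2 holds.

If $\Si$ had unbounded support, Theorem \ref{thm:terminal}(iii) would give $m_{k-1}\le m$, contrary to the choice of $k$. So $\Si$ is compact, and $\Si\in\Z_k(\R^{k+c})$ by Lemma \ref{lem:reg}. Using Theorem \ref{thm:terminal}(i) and Lemma \ref{lem:spin}, we obtain
\[
m\le m_n\le\La(n,N)\le\La(k,k+c)\le\la(\Si)=m.
\]
This proves assertion 1.

A diffeomorphism of $\R^{k+c}$ preserves $\Z_k(\R^{k+c})$. Since $\Si$ minimizes the entropy in this class, Proposition \ref{prop:perturb} shows that it is $F$-stable.
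\end{proof}

For Theorem \ref{surfaces} we use the following results.

\begin{theorem}[{S. Wang \cite[Theorems 1.1 and 1.2]{Wa}}]\label{thm:wang}
Let $\Si\subset\R^N$ be a smooth, closed, connected, embedded self-shrinking surface. If $\la(\Si)\le4/e$, then $\Si$ lies in a linear subspace of dimension at most six. If $\Si$ is diffeomorphic to $\Sp^2$, then $\la(\Si)\ge4/e$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{surfaces}]
For $n=2$, the shrinker $\Si$ of Theorem \ref{main} is a smooth closed embedded surface. So the infimum over smooth surfaces agrees with $\La(2,N)$ and is attained. The surface is connected because $F(\Si)<2$. The function $N\mapsto\La(2,N)$ is non-increasing, and Theorem \ref{thm:wang} shows that it is constant for $N\ge6$.

Suppose that some closed surface has entropy less than $4/e$. Then $\La(2,6)<4/e$. Let $\Si\subset\R^6$ be the minimizer. By Theorem \ref{thm:wang} it is not diffeomorphic to $\Sp^2$, and Theorem \ref{radius} gives $\max_\Si|x|^2>\frac{24}5$.

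Nor is $\Si$ a projective plane. This is a result of Bernstein (see the introduction of \cite{Wa}), and we recall a short proof. Every translate and dilate $\Si'$ of $\Si$ satisfies
\[
\int_{\Si'}\frac{4}{(1+|x|^2)^2}
=4\int_0^\infty\tau e^{-\tau}\int_{\Si'}e^{-\tau|x|^2}\,d\tau
\le4\pi\la(\Si).
\]
The left side is the area of $\Si'$ after stereographic projection to the unit sphere. Hence the conformal area of $\Si$ is at most $4\pi\la(\Si)<6\pi$. A projective plane has conformal area at least $6\pi$, by Li--Yau \cite{LY}. Thus $\chi(\Si)\le0$.

Finally, $\Si$ also minimizes the entropy in $\R^7$, so it is $F$-stable there by Proposition \ref{prop:perturb}. Let $\varphi$ be a function on $\Si$ with zero Gaussian mean. The normal field $\varphi e_7$ is orthogonal in the Gaussian $L^2$ inner product to $x^\perp$ and to every $y^\perp$. By \eqref{Q}--\eqref{stab} below,
\[
\int_\Si\big(|\nabla\varphi|^2-\tfrac12\varphi^2\big)\rho_{0,1}\ge0.
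\]
The coordinate functions give equality, so the first non-zero eigenvalue is $\frac12$.
\end{proof}

\section{Stable shrinkers in a ball}\label{sec:radius}

Let $\Si^n\subset\R^N$ be a smooth closed connected shrinker. Write $\E$ for the mean with respect to the Gaussian area of $\Si$. We recall some formulas from \cite{CM12,ALW}. Up to the factor $F(\Si)$, the second variation of $F$ along a normal field $V$ is
\begin{equation}\label{Q}
Q(V)=\E\big[|\nabla^\perp V|^2-|\langle A,V\rangle|^2-\tfrac12|V|^2\big]=-\E\langle V,LV\rangle,
\end{equation}
where $L$ is self-adjoint and satisfies
\begin{equation}\label{eig}
Lx^\perp=x^\perp,\qquad Ly^\perp=\tfrac12y^\perp\quad(y\in\R^N).
\end{equation}
The family $(1+sb)^{-1/2}(\Si_s-sy)$ has initial velocity $X-y-\frac b2x$. So $F$-stability says that for each normal field $V$ there are $a\in\R$ and $y\in\R^N$ with
\begin{equation}\label{stab}
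Q(V+ax^\perp+y^\perp)\ge0.
\end{equation}

We use the notation
\[
p=|x^\perp|^2,\qquad q=|x^T|^2,\qquad r=|x|^2-2n,\qquad P=\E p.
\]
Note that $P>0$, since $\Si$ is closed. Multiples of $x^\perp$ were used as test fields by Colding--Minicozzi \cite{CM19}. Affine multiples give the following bound on the variance of the position vector.

\begin{proposition}\label{prop:var}
Let $\Si$ be $F$-stable, and put $\beta=\E[px]/P$. Then
\[
\E\big[p\,|x-\beta|^2\big]\le2nP.
\]
\end{proposition}

\begin{proof}
Suppose that $\E\langle V,x^\perp\rangle=0$. By \eqref{eig},
\[
Q(V+ax^\perp+y^\perp)=Q(V)-a^2P-\E\langle V,y^\perp\rangle-\tfrac12\E|y^\perp|^2\le Q(V)+\tfrac12\E|V|^2.
\]
So \eqref{stab} gives $Q(V)\ge-\frac12\E|V|^2$.

The fields $V_i=(x_i-\beta_i)x^\perp$ satisfy this orthogonality condition, by the choice of $\beta$. Integration by parts and \eqref{eig} give
\[
Q(\varphi x^\perp)=\E\big[p(|\nabla\varphi|^2-\varphi^2)\big]
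\]
for every function $\varphi$. Summing over $i$ and using $\sum_i|\nabla x_i|^2=n$, we find
\[
nP-\E\big[p|x-\beta|^2\big]\ge-\tfrac12\E\big[p|x-\beta|^2\big].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{radius}]
The drift Laplacian $\mathcal L=\Delta-\frac12\langle x,\nabla\,\cdot\,\rangle$ satisfies $\mathcal Lx_i=-\frac12x_i$ and $\mathcal Lr=-r$. Also $|\nabla r|^2=4q$. Therefore
\[
\E x=0,\qquad \E r=0,\qquad \E[rx]=0,\qquad \E r^2=4\E q,
\]
and $\E\langle x,v\rangle^2=2\E|v^T|^2\le2$ for every unit vector $v$. Since $p=r+2n-q$, it follows that
\[
P=2n-\E q,\qquad \E[pr]=\E[q(4-r)],\qquad |\E[px]|^2=|\E[qx]|^2\le2\E q^2.
\]
Proposition \ref{prop:var} states that $P\,\E[pr]\le|\E[px]|^2$. Hence
\begin{equation}\label{key}
P\,\E[q(4-r)]\le2\E q^2.
\end{equation}

By hypothesis $-2n\le r\le\frac45$. Averaging $(r+2n)(\frac45-r)\ge0$ gives $\E r^2\le\frac{8n}5$. So $\E q\le\frac{2n}5$ and $P\ge\frac{8n}5$. We also have $4-r\ge\frac{16}5$ and $q\le2n+\frac45$. Inserting these bounds in \eqref{key} yields
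\[
\tfrac{128}{25}\,n\,\E q\le\big(4n+\tfrac85\big)\E q.
\]
For $n\ge2$ this forces $q\equiv0$, and then $r\equiv0$. So $\Si$ is a minimal submanifold of the sphere of radius $\sqrt{2n}$. By the theorem of Andrews--Li--Wei \cite{ALW} recalled in the introduction, it is a round sphere.
\end{proof}

\part{Terminal shrinkers and the flow}\label{part2}

It remains to prove Theorem \ref{thm:terminal}.

\section{Preliminaries}\label{sec:prelim}

All flows $\{\mu_t\}$ below are integral Brakke flows of bounded entropy in $\R^N$. The Gaussian density at a spacetime point is
\[
\Theta(x_0,t_0)=\lim_{t\uparrow t_0}F_{x_0,t_0-t}(\mu_t).
\]
A flow is \emph{unit-regular} if each point of Gaussian density $1$ has a spacetime neighborhood in which the flow is smooth and of multiplicity one. The neighborhood includes later times, so such a flow cannot vanish suddenly near a point of density $1$.

We use the following known facts, which hold in every codimension.

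\begin{enumerate}
\item[(B1)] \emph{Monotonicity} \cite{Il95,Wh97}. The quantity $F_{x_0,t_0-t}(\mu_t)$ is non-increasing in $t$, and so is the entropy. The Gaussian density is upper semicontinuous, and it is at least $1$ on the spacetime support at all times after the initial one. At a point of positive density, each tangent flow equals $\sqrt{-t}\,\Si$ for $t<0$, where $\Si$ is a shrinker and $F(\Si)$ is that density.

\item[(B2)] \emph{Compactness} \cite{Il94,SW}. A sequence of unit-regular flows with a uniform entropy bound has a subsequence converging to a unit-regular flow. The entropy is lower semicontinuous under this convergence.

\item[(B3)] \emph{Splitting} \cite{Wh97}. If $\Si$ is a shrinker and $y\ne0$, every tangent flow of $\sqrt{-t}\,\Si$ at $(y,0)$ is invariant, for $t<0$, under translations in the direction $y$.

\item[(B4)] \emph{Existence} \cite{Il94}, \cite[Section 4]{Wh09}. For $M\in\Z_n(\R^N)$, elliptic regularization gives a flow $\{\mu_t\}_{t\ge0}$ starting from $M$. It also gives mod $2$ cycles $M_t$, continuous in the flat topology, with $M_0=M$ and with mass measures at most $\mu_t$.
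\end{enumerate}

The flow in (B4) is unit-regular for $t>0$. Indeed, its product with a line is a limit of translating flows whose time slices are stationary integral varifolds for a smooth conformal metric. These are unit-regular by Allard's theorem, and (B2) applies (compare \cite{SW}).

The next lemma explains the definition of a terminal shrinker.

\begin{lemma}\label{lem:equiv}
A shrinker $\Si$ is terminal if and only if there is a unit-regular flow that equals $\sqrt{-t}\,\Si$ for $t<0$ and vanishes for $t>0$.
\end{lemma}

\begin{proof}
Suppose that such a flow exists and that $\Theta_\Si(y)=1$. Then the flow is smooth and non-empty in a spacetime neighborhood of $(y,0)$. This is impossible, since it vanishes for $t>0$.

Conversely, let $\Si$ be terminal, and extend $\sqrt{-t}\,\Si$ by zero for $t\ge0$. The result is a Brakke flow with no point of density $1$ at times $t\ge0$. At a negative time, the Gaussian density is the density of the time slice as a varifold. Where this equals $1$, Allard's theorem shows that $\Si$ is smooth, and hence so is the flow.
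\end{proof}

\section{Proof of Theorem \ref{thm:terminal}}\label{sec:flow}

\subsection{The last singularity}

We prove (i). Let $\{\mu_t\}$ be the flow of (B4), and put $T=\sup\{t:\mu_t\ne0\}$. Since $M\ne0$ and $M_t$ is continuous, $T>0$. If $M\subset B_R(0)$, then the support of $\mu_t$ lies in $\{|x|^2\le R^2-2nt\}$, by comparison with shrinking spheres \cite{Il94}. So $T<\infty$.

Choose $t_j\uparrow T$ and points $x_j$ in the support of $\mu_{t_j}$. After passing to a subsequence, $x_j\to x_0$. By (B1), $\Theta(x_0,T)\ge1$. Take a tangent flow at $(x_0,T)$, defined for all times. It is unit-regular by (B2), and it vanishes for $t>0$ by the choice of $T$. For $t<0$ it equals $\sqrt{-t}\,\Si$, where $\Si$ is a shrinker with
\[
\la(\Si)=\Theta(x_0,T)\le F_{x_0,T}(M)\le\la(M).
\]
By Lemma \ref{lem:equiv}, $\Si$ is terminal.

\subsection{Compactness}

We prove (ii). The class of terminal shrinkers is non-empty by Example 1. Let $\Si_j$ be a minimizing sequence. The mean curvatures are locally uniformly bounded, so by Allard's compactness theorem a subsequence converges to an $F$-stationary integral varifold $\Si$.

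The entropy bound gives $\|\Si_j\|(B_R(0))\le CR^n$ for all $R$. Hence no Gaussian area escapes to infinity, and $F(\Si)=\lim F(\Si_j)\ge1$. Thus $\Si$ is a shrinker whose entropy is the infimum.

Apply (B2) to the flows that Lemma \ref{lem:equiv} associates with the $\Si_j$. The limit is unit-regular, equals $\sqrt{-t}\,\Si$ for $t<0$, and vanishes for $t>0$. So $\Si$ is terminal.

\subsection{Lowering the dimension}

We prove (iii). Let $\{\mu_t\}$ be the unit-regular flow associated with $\Si$. Choose points $x_j$ in the support of $\Si$ with $|x_j|\to\infty$ and $x_j/|x_j|\to y$. The points
\[
\big(x_j/|x_j|,\,-|x_j|^{-2}\big)
\]
lie in the spacetime support and converge to $(y,0)$. So $\Theta(y,0)\ge1$ by (B1).

A tangent flow at $(y,0)$ is unit-regular and vanishes for $t>0$. By Lemma \ref{lem:equiv}, its slice $\tilde\Si$ at time $-1$ is a terminal shrinker, and $\la(\tilde\Si)\le\la(\Si)$. Since $|y|=1$, (B3) gives $\tilde\Si=\Si'\times\R y$, where $\Si'$ is an $(n-1)$-dimensional shrinker in the hyperplane orthogonal to $y$. Gaussian areas are unchanged by taking the product with a line. Hence $\la(\Si')=\la(\tilde\Si)$, and $\Theta_{\Si'}(z)=\Theta_{\tilde\Si}(z)\ne1$ for every $z$ in that hyperplane. So $\Si'$ is terminal. \qed

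\section{Appendix}

Formula \eqref{mono} below is due to Colding--Minicozzi \cite{CM12} for smooth hypersurfaces. Ketover--Zhou \cite{KZ} extended it to varifolds. We repeat the computation because we need it in arbitrary codimension, together with the Hessian.

\begin{lemma}\label{lem:variation}
Let $\Si$ be a shrinker, and let $y\in\R^N$ and $a,b\in\R$. If $s\ge0$ and $\tau=1+as^2>0$, then
\begin{equation}\label{mono}
\frac{d}{ds}F_{sy,\tau}(\Si)=-\frac{s}{2\tau^2}\int_\Si|(asx+y)^\perp|^2\rho_{sy,\tau}.
\end{equation}
In particular $\la(\Si)=F(\Si)\ge1$. Moreover,
\begin{equation}\label{hess}
\frac{d^2}{ds^2}\Big|_{s=0}F_{sy,1+sb}(\Si)=-\frac12\int_\Si|y^\perp|^2\rho_{0,1}-\frac{b^2}4\int_\Si|x^\perp|^2\rho_{0,1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho=\rho_{x_0,t_0}$ and
\[
\omega=\frac x2-\frac{x-x_0}{2t_0}=\frac{(t_0-1)x+x_0}{2t_0}.
\]
Let $Y$ be an affine vector field. Apply stationarity for $F$ to the field $e^{|x|^2/4}\rho\,Y$. This is allowed because finite entropy implies polynomial volume growth. We obtain
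\[
\int_\Si\Big(\mathrm{div}_\Si Y-\frac{\langle Y,x-x_0\rangle}{2t_0}\Big)\rho=\int_\Si\langle Y^\perp,\omega\rangle\rho.
\]
The choices $Y=y$ and $Y=x-x_0$ show that the derivative of $F_{x_0,t_0}(\Si)$ in the direction $(y,b)$ is
\begin{equation}\label{grad}
-\int_\Si\Big\langle\Big(y+\frac{b(x-x_0)}{2t_0}\Big)^{\perp},\omega\Big\rangle\rho.
\end{equation}

Along the path $(sy,\tau)$ we have $b=2as$. The two vectors in \eqref{grad} are then the normal part of $(asx+y)/\tau$ and the vector $s(asx+y)/2\tau$. This proves \eqref{mono}. Every $(x_0,t_0)$ lies on such a path, so $\la(\Si)=F(\Si)$. The entropy is at least $1$ because $\Si$ has an approximate tangent plane of positive integer multiplicity.

At $(0,1)$ we have $\omega=0$, so in differentiating \eqref{grad} there we only need to differentiate $\omega$. The two orders of taking the mixed derivative give
\[
-\frac12\int_\Si\langle x^\perp,y\rangle\rho_{0,1}\qquad\text{and}\qquad-\frac14\int_\Si\langle x^\perp,y\rangle\rho_{0,1}.
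\]
These must agree, so both vanish. The pure second derivatives give \eqref{hess}.
\end{proof}

\end{document}
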